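\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
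\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Well-posedness and breakdown for Nash systems]{Local and global well-posedness, and breakdown, for infinite-dimensional Nash systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nash systems with countably many players. We first prove short-time existence and uniqueness for data that are only Lipschitz continuous, with a matrix of Lipschitz constants whose rows and columns have bounded sums. This extends a theorem of Redaelli, which requires three derivatives and a convolution-type decay. We then prove well-posedness on arbitrary horizons, for quadratic Hamiltonians and summable interactions on a lattice, when the costs are displacement monotone and the interactions are either directed or weak pair by pair. Their total strength need not be small. Finally, we construct systems with no classical solution, which show that neither of these two hypotheses can be omitted. In particular, displacement monotonicity alone does not give long-time existence.
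\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Nash system
\begin{equation}\label{NS}
\begin{dcases}
-\de_t u^i-\sum_{j,k}A^{jk}(t,x)D^2_{jk}u^i+H^i(t,x,\cD u)
+\sum_{j\ne i}\de_{p^j}H^j(t,x,\cD u)D_ju^i=0,\\
u^i(T,\cdot)=G^i,\qquad i\in I,
\end{dcases}
\end{equation}
for a countable set $I$ of players. Here $t\in[0,T]$, $x\in\ell^\infty=\ell^\infty(I)$, $D_j=\de/\de x^j$ and $\cD u=(D_ju^j)_{j\in I}$. The symbol $|\cdot|$ denotes Euclidean norms, so that $|DD_ku^i|^2=\sum_j|D^2_{jk}u^i|^2$. With
\[
B^i=\de_{p^i}H^i,\qquad L^i=p^iB^i-H^i,
\]
the equations become
\begin{equation}\label{NS2}
-\de_tu^i-\tr(AD^2u^i)+B(t,x,\cD u)\cdot Du^i=L^i(t,x,\cD u).
\end{equation}
Classical solutions are defined in Definition~\ref{def:sol}.

When $I$ is finite, \eqref{NS} describes the closed-loop equilibria of a stochastic differential game \cite{CD}. The model case is
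\begin{equation}\label{quad}
H^i(t,x,p)=\tfrac12|p^i|^2+\kappa x^ip^i-F^i(t,x),\qquad\kappa\ge0.
\end{equation}
There, player $i$ steers $\di X^i=(\alpha^i-\kappa X^i)\di t+(\sqrt{2A}\,\di W)^i$, pays $\E[\int_0^T(\frac12|\alpha^i|^2+F^i)\di t+G^i]$, and uses the feedback $\alpha^i=-D_iu^i$ at equilibrium.

\smallskip
In mean field games the large population limit of the Nash system is the master equation, whose long-time solvability rests on monotonicity assumptions \cite{CDLL,GMMZ}. If instead each player is mainly influenced by a few others, the system keeps its form in the limit. Cirant and Redaelli \cite{CR1} proved this for linear-quadratic games, on short horizons in general and on long ones for a class of directed interactions.

The nonlinear case is due to Redaelli \cite{R}. His theorem gives short-time existence and uniqueness for $I=\N$ and terminal costs of class $C^{3+\gamma}$. The derivatives of the data must be controlled by $\beta^{i-j}$, where $\beta\in\ell^{1/2}(\Z)$ and $\beta\star\beta\le c\beta$. Only the diagonal entries $A^{kk}$ may depend on the state, and only through $x^k$. The problem of finding a monotonicity condition that gives long-time well-posedness is raised in \cite{R} and left open.

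Later long-time results concern other regimes. Sparse networks are treated in \cite{CR3,NT}, and general displacement monotone games in \cite{CZ}, but not through the closed-loop system \eqref{NS}. For the latter, bounds independent of the number $N$ of players are known under mean-field-like scaling \cite{CR2}, and they are uniform in $T$ in the linear-quadratic case \cite{R2}. The scaling is relaxed in \cite{CJR} to the smallness of $(\max_i\delta^i)\sum_i\delta^i$, where $\delta^i$ is the squared norm of the gradient of the $i$-th costs in the variables of the other players. On a regular graph this requires a degree of order at least $\sqrt N$, so it excludes infinite homogeneous networks.

\smallskip
We prove three theorems. Call a matrix $g$ with nonnegative entries a \emph{Schur matrix} if
\[
\tnorm g:=\max\Bigl\{\sup_i\sum_jg_{ij},\ \sup_j\sum_ig_{ij}\Bigr\}<\infty .
\]
A family $(\Phi^i)_i$ is \emph{$g$-Lipschitz} if
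\[
|\Phi^i(t,x,p)-\Phi^i(t,\bar x,\bar p)|\le\sum_jg_{ij}\bigl(|x^j-\bar x^j|+|p^j-\bar p^j|\bigr).
\]

\begin{thm}\label{thm:local}
Suppose that for each $R>0$ there is a Schur matrix $g$ such that the following hold for $|p|_\infty\le R$.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item The families $G^i$, $B^i$, $L^i$ and the rows $A^{i\cdot}$ \textup(with increments measured in $\ell^2$\textup) are $g$-Lipschitz. All scalar data are continuous in $t$, and $|B^i|\le C_R(1+|x^i|)$.
\item $A$ is symmetric, has uniformly bounded entries, and $A\xi\cdot\xi\ge\lambda|\xi|^2$ for finitely supported $\xi$, with $\lambda>0$. Either its rows are uniformly bounded in $\ell^2$, or $\sup_i\sum_j\sqrt{g_{ij}}<\infty$.
\end{enumerate}
Then there is $T^*>0$ such that \eqref{NS} has a unique classical solution for $T\le T^*$. For a Schur matrix $S$ and a constant $K$, it satisfies
\begin{equation}\label{localbound}
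|D_ku^i|+\sqrt{T-t}\,|DD_ku^i|\le KS_{ik}.
\end{equation}
\end{thm}

The data of \cite{R} satisfy (H1) and (H2), once the bound on $H^i|_{p^i=0}$ used in the proof there is included, and for them one can take $S_{ik}=C\beta^{i-k}$. Theorem~\ref{thm:local} needs no second or third derivatives and no translation or convolution structure, and it allows interacting diffusion coefficients. Square-root summability is used only when the rows of $A$ are unbounded in $\ell^2$, as with a common noise. The stronger regularity up to $t=T$ obtained in \cite{R} is of course lost for Lipschitz data. We work on $\ell^\infty$, as in \cite{CR1}, rather than on $\R^\N$. If the data are defined on $\R^\N$ and $B$ is bounded for bounded $p$, the theorem applies on every translate of $\ell^\infty$.

For long horizons, let $I\subset\Z^d$ and let $H$ be given by \eqref{quad}. We assume that $\Phi=F(t,\cdot)$ and $\Phi=G$ satisfy
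\begin{equation}\label{beta}
|D_k\Phi^i|+|DD_k\Phi^i|\le\beta^{i-k},\qquad
\beta\text{ even},\quad\norm\beta_{\ell^1(\Z^d)}\le\Lambda,
\end{equation}
the costs and their first two partial derivatives being continuous. Consider the following conditions, for the same $\Phi$.
\begin{itemize}[leftmargin=3em]
\item[(M)] \emph{Displacement monotonicity, up to $\eps$:} $\sum_{i,j}D^2_{ij}\Phi^i\,h^ih^j\ge-\eps|h|^2$ for all finitely supported $h$.
\item[(W)] \emph{Pairwise weak interactions:} $\sum_{k\ne0}(\beta^k)^2\le\eps^2$.
\item[(D)] \emph{Directed interactions:} there is an order $\preceq$ on $I$ such that $F^i$ and $G^i$ depend only on the $x^j$ with $i\preceq j$.
\end{itemize}

\begin{thm}\label{thm:global}
Given $\lambda,\Lambda,\tau>0$, there are $\eps,C>0$ with the following property. Let $A=A(t)$ be continuous and satisfy \textup{(H2)} with rows bounded in $\ell^2$. Assume \eqref{quad}, \eqref{beta}, \textup{(M)}, and either \textup{(W)} or \textup{(D)}. Then \eqref{NS} has a unique classical solution whenever
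\begin{equation}\label{tau}
\kappa+1/T\ge1/\tau,
\end{equation}
and so for every $T>0$ if $\kappa\ge1/\tau$. Moreover
\begin{equation}\label{globalbound}
\sum_k\frac{|D_ku^i|^2+|D^2_{ik}u^i|^2}{\omega^{k-i}}\le C\qquad\text{for all }i,t,x,
\end{equation}
where $\omega\in\ell^1(\Z^d)$ is positive and depends only on $\beta$ and $\eps$. If $\beta$ has finite support, one can take $\omega^k=e^{-\theta|k|}$ for some $\theta>0$.
\end{thm}

Since $\Lambda$ and $\tau$ are arbitrary, the total interaction may be large, and any prescribed horizon is allowed when $\kappa=0$. For instance, let $\mathcal N\subset\Z^d\setminus\{0\}$ be finite and symmetric, and take costs of the form
\[
\Phi^i(x)=\frac1{\#\mathcal N}\sum_{k\in\mathcal N}f(x^i-x^{i+k}),
\]
with $f$ smooth, even and convex, and $f',f''$ bounded. For $\kappa>0$, the system is well posed on all horizons as soon as $\#\mathcal N$ exceeds a threshold depending only on $f$, $\lambda$ and $\kappa$. To our knowledge, Theorem~\ref{thm:global} is the first long-time result for \eqref{NS} with infinitely many interacting players outside the linear-quadratic class.

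One would like to dispense with the alternative between (W) and (D), in analogy with mean field games. This is impossible, and so is dispensing with (M).

\begin{thm}\label{thm:counter}
Let $I=\N$, let $A$ be the identity, and let $H^i=\frac12|p^i|^2$. There are $T,\Lambda>0$ such that \eqref{NS} has no classical solution for certain smooth costs $G$ satisfying \eqref{beta}, with $\beta^k$ nonincreasing in $|k|$. These costs can be chosen in either of two ways:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item \textup{(M)} holds with $\eps=0$;
\item the $G^i$ are bounded, \textup{(D)} holds, and \textup{(W)} holds for any prescribed $\eps>0$.
\end{enumerate}
\end{thm}

Hence the restriction on the horizon in Theorem~\ref{thm:local} is necessary, and its order of magnitude is optimal (Remark~\ref{rmk:scaling}). In example (i), each $D_iG^i$ depends only on the states of one pair of players, so the open-loop optimality conditions split into independent two-player systems. The breakdown is a closed-loop effect.

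We leave two questions open. The sequence $\beta$ in Theorem~\ref{thm:counter} is only shown to be summable, and we do not know whether breakdown can occur, for quadratic Hamiltonians, with $\beta\in\ell^{1/2}$ or with finite range. We also do not extend Theorem~\ref{thm:global} beyond quadratic Hamiltonians.

\smallskip
As in \cite{R}, solutions are obtained as limits of finite systems. For Theorem~\ref{thm:local}, a dimension-free smoothing estimate closes a system of inequalities for the matrices of first and second derivatives. Recording influences in a matrix is an idea of Dobrushin \cite{Do}, and our condition $S^2\le cS$ is a matrix version of the self-controlled sequences of \cite{CR1}.

For Theorem~\ref{thm:global} we propagate monotonicity by a continuity argument, following \cite{CR1,CR2,CJR}, and use the classical estimate for monotone forward-backward equations \cite{HP}. The new point is that the derivative of the closed-loop correction is small \emph{in operator norm}, which avoids any sum over the players. Decay then follows by conjugating with a slowly varying weight, in the manner of Combes and Thomas \cite{CT}. The examples of Theorem~\ref{thm:counter} use nested blocks, as in Dyson's hierarchical model \cite{Dy}, with sizes chosen one scale at a time, as in \cite{BK}.

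\section{Weighted norms and functions on \texorpdfstring{$\ell^\infty$}{l-infinity}}

Unless the lattice matters, we enumerate $I$ and identify it with $\N$. Inequalities between nonnegative matrices are entrywise. A \emph{weight} is a positive sequence $\sigma$. We put
\[
\pair h{h'}_\sigma=\sum_i\sigma^ih^ih'^i,\qquad|h|_\sigma^2=\pair hh_\sigma,
\]
and write $\norm Q_\sigma$ for the corresponding operator norm. The subscript is dropped for the constant weight $\one$. Note that $\norm Q_\sigma=\norm{Q^\sigma}$, where $Q^\sigma_{ik}=Q_{ik}\sqrt{\sigma^i/\sigma^k}$. In particular
\begin{equation}\label{row}
r_\sigma(Q)^2:=\sup_i\sum_k\frac{\sigma^i}{\sigma^k}Q_{ik}^2\le\norm Q_\sigma^2 .
\end{equation}
For $g\ge0$, the Cauchy--Schwarz inequality gives Schur's test:
\begin{equation}\label{schur}
\sum_jg_{ij}\le a\ \ \forall i,\qquad\sum_i\sigma^ig_{ij}\le a'\sigma^j\ \ \forall j
\qquad\Longrightarrow\qquad\norm g_\sigma^2\le aa'.
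\end{equation}

\begin{lem}\label{lem:S}
Every Schur matrix $g$ is dominated by a Schur matrix $S$ with positive entries such that $S^2\le cS$ for some $c$. If $\sup_i\sum_j\sqrt{g_{ij}}<\infty$, then $S$ can be chosen with the same property.
\end{lem}

\begin{proof}
After adding $2^{-i-j}$ to $g_{ij}$, set $S=\sum_{n\ge1}\theta^{n-1}n^{-2}g^n$. The quantities $\tnorm g$ and $\sup_i\sum_j\sqrt{g_{ij}}$ are subadditive and submultiplicative, so $S$ inherits their finiteness when $\theta$ is small. Since $\sum_{0<k<n}k^{-2}(n-k)^{-2}\le7n^{-2}$, we have $S^2\le7\theta^{-1}S$.
\end{proof}

\begin{lem}\label{lem:weights}
\textup{(a)} For every Schur matrix $g$ there is a summable weight $\omega$ with $\norm g_\omega<\infty$.

\textup{(b)} Let $\beta\in\ell^1(\Z^d)$ be even and nonnegative, and let $\eps>0$. There is a summable weight $\omega$ on $\Z^d$, with $\omega^0=1$, such that $\norm{Q^\omega-Q}\le\eps$ whenever $|Q_{ik}|\le\beta^{i-k}$. If $\beta$ has finite support, one can take $\omega^k=e^{-\theta|k|}$.
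\end{lem}

\begin{proof}
(a) Take $a>\tnorm g$ and $\omega^j=\sum_{n\ge0}(2a)^{-n}\sum_i2^{-i}(g^n)_{ij}$. This weight is summable and $\sum_i\omega^ig_{ij}\le2a\omega^j$, so \eqref{schur} applies.

(b) Given $\delta>0$, choose $n$ so that $\beta_1=\beta\one_{\{|k|>n\}}$ has sum at most $\delta$. Let $\omega$ be the normalised multiple of
\[
e^{-\theta|\cdot|}\star\sum_{m\ge0}\Bigl(\frac{\beta_1}{2\delta}\Bigr)^{\star m}.
\]
It is summable, $\omega^i/\omega^k\le e^{\theta|i-k|}$, and $\beta_1\star\omega\le2\delta\omega$. The part of $Q^\omega-Q$ with $|i-k|\le n$ has norm at most $\norm\beta_{\ell^1}(e^{\theta n/2}-1)$. By \eqref{schur}, the remaining part has norm at most $\sqrt2\delta+\delta$. Choose first $\delta$ and then $\theta$ small. For finitely supported $\beta$ we can have $\beta_1=0$.
\end{proof}

A function on $[0,T]\times\ell^\infty$ is called \emph{continuous} if it is continuous for the product topology on each compact set $\mathcal K_\rho=[0,T]\times[-\rho,\rho]^I$.

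\begin{defn}\label{def:sol}
Let $\mathcal C$ be the space of continuous functions $\varphi$ such that $\de_t\varphi$, $D_j\varphi$, $D^2_{jk}\varphi$ exist and are continuous for $t<T$, and such that the series
\[
\sum_j|D_j\varphi|,\qquad\sqrt{T-t}\,\sum_{j,k}|A^{jk}D^2_{jk}\varphi|
\]
are bounded and converge uniformly on $[0,T)\times\ell^\infty$. A \emph{classical solution} of \eqref{NS} is a family of functions $u^i\in\mathcal C$, with $\sup_i\norm{D_iu^i}_\infty<\infty$, that satisfies \eqref{NS} pointwise.
\end{defn}

No uniformity in $i$ is required of the two series.

\section{A priori estimates on linear parabolic equations}

Throughout this section,
\[
\cL=-\de_t-\tr(AD^2)+b\cdot D,
\]
where $A$ has bounded entries and $A\xi\cdot\xi\ge\lambda|\xi|^2$. The first lemma is set in $\R^N$, and its constants do not depend on $N$. For $w$ with values in a Euclidean space, we write $|Dw|^2=\sum_k|D_kw|^2$.

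\begin{lem}\label{lem:smooth}
Let $A,b$ be continuous in time and smooth in $x\in\R^N$, with bounded derivatives of every positive order. Suppose that $|D_kA^{j\cdot}|\le g_{jk}$ with $\tnorm g\le\Gamma$, and that $\norm{Db(r,x)}\le m(r)$, with $m$ continuous and integrable on $[t,s)$. Let $w$ be bounded, with bounded space derivatives, and let $\cL w=f$ on $[t,s]$. Then
\begin{equation}\label{smooth1}
\norm{Dw(t)}_\infty\le C_0\biggl(\frac{\norm{w(s)}_\infty}{\sqrt{s-t}}+\int_t^s\frac{\norm{f(r)}_\infty}{\sqrt{r-t}}\,\di r\biggr),
\end{equation}
where $C_0=(2\lambda)^{-1/2}\exp\bigl(\int_t^sm+\Gamma^2(s-t)/4\lambda\bigr)$. If $m$ is constant and $s-t\le1$, then, with $C=C(\lambda,\Gamma,m)$,
\begin{equation}\label{smooth2}
|Dw(t,x)-Dw(t,y)|\le C\Bigl(\frac{|x-y|}{s-t}\norm{w(s)}_\infty+\sqrt{s-t}\,\norm f_\infty\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\cL\psi=0$ and $\psi(s)=\varphi$. Then $\cL D_k\psi=\tr(D_kA\,D^2\psi)-D_kb\cdot D\psi$, and the first term is bounded by $\sum_jg_{jk}|DD_j\psi|$. Hence
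\begin{equation}\label{comm}
|\cL D\psi|\le\Gamma|D^2\psi|+m|D\psi| .
\end{equation}
With $\nu=2m+\Gamma^2/2\lambda$, it follows that
\[
\cL|\psi|^2\le-2\lambda|D\psi|^2,\qquad\cL|D\psi|^2\le\nu|D\psi|^2 .
\]
We use Bernstein's method. If $\zeta(r)=2\lambda(s-r)\exp(-\int_r^s\nu)$, then $\cL(|\psi|^2+\zeta|D\psi|^2)\le0$. The maximum principle gives $\norm{D\psi(t)}_\infty\le C_0(s-t)^{-1/2}\norm\varphi_\infty$, and Duhamel's formula gives \eqref{smooth1}.

Now let $m$ be constant and $t'=(t+s)/2$. On $[t,t']$ we have $|D\psi|\le K:=C(s-t)^{-1/2}\norm\varphi_\infty$. Applying \eqref{smooth1} to $D\psi$ and using \eqref{comm}, we get
\[
\norm{D^2\psi(r)}_\infty\le\frac{CK}{\sqrt{t'-r}}+C\int_r^{t'}\frac{\norm{D^2\psi(r')}_\infty}{\sqrt{r'-r}}\,\di r',\qquad t\le r<t'.
\]
The singular Gronwall lemma \cite[Section~7.1]{He} yields $\norm{D^2\psi(t)}_\infty\le C(s-t)^{-1}\norm\varphi_\infty$. Take $\varphi=w(s)$. Since $|D(w-\psi)(t)|\le C\sqrt{s-t}\,\norm f_\infty$ by \eqref{smooth1}, we obtain \eqref{smooth2}.
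\end{proof}

The second lemma is set on $\ell^\infty$. Assume that $A$ is continuous, and that $b$ is continuous for $t<T$ with $|b^j|\le C(1+|x^j|)$. Given $(t,x)$, let $X^N$ be a weak solution, started at $(t,x)$, of the stochastic equation in which the first $N$ coordinates have drift $-b$ and covariance $2A$, while the others are frozen.

\begin{lem}\label{lem:energy}
Let $\omega$ be a summable weight on $J\subset I$. Let $w^i\in\mathcal C$, $i\in J$, satisfy $\sup_i\norm{D_iw^i}_\infty<\infty$ and, pointwise,
\[
|\cL w|_\omega\le K|\cD w|_\omega .
\]
If $w(T)=0$, then $w=0$. If $J$ is finite, then for any terminal value
\begin{equation}\label{stab}
|w(t,x)|_\omega^2\le e^{K^2T/2\lambda}\limsup_{N\to\infty}\E|w(T,X^N_T)|^2_\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $J'\subset J$ be finite, and put
\[
\varphi=\sum_{i\in J'}\omega^i|w^i|^2,\qquad\delta=\sum_{i\in J\setminus J'}\omega^i\norm{D_iw^i}^2_\infty .
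\]
Let $\cL_N$ be the part of $\cL$ that involves only time and the first $N$ coordinates, with $N$ so large that these include $J'$. On the slice where $X^N$ lives, the drifts of the frozen coordinates are bounded independently of $N$. So $|(\cL-\cL_N)w^i|\le o(1)(T-s)^{-1/2}$ there, for $i\in J'$ and $N\to\infty$. Ellipticity and Young's inequality give, for some $\eps_N\to0$,
\begin{align*}
\cL_N\varphi&\le2K\sqrt\varphi\,\Bigl(\delta+\sum_{i\in J'}\omega^i|D_iw^i|^2\Bigr)^{1/2}-2\lambda\sum_{i\in J'}\omega^i|D_iw^i|^2+\frac{\eps_N(1+\varphi)}{\sqrt{T-s}}\\
&\le\frac{K^2}{2\lambda}\varphi+2\lambda\delta+\frac{\eps_N(1+\varphi)}{\sqrt{T-s}} .
\end{align*}
On the slice, $\varphi$ has at most quadratic growth. By It\^o's formula and Gronwall's lemma,
\[
\varphi(t,x)\le e^{K^2T/2\lambda+2\eps_N\sqrt T}\bigl(\E\varphi(T,X^N_T)+2\lambda\delta T+2\eps_N\sqrt T\bigr).
\]
Let $N\to\infty$, and then let $J'$ increase to $J$.
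\end{proof}

\section{Short-time existence and uniqueness for the Nash system}

We start with uniqueness. Only one of the two solutions being compared needs a quantitative bound. In this section $A$ satisfies (H1) and (H2), while $B,L,G$ are continuous and $|B^i|\le C_R(1+|x^i|)$ for $|p|_\infty\le R$.

\begin{thm}\label{thm:unique}
Let $\tilde u$ be a classical solution of \eqref{NS}. Suppose that for each $R$ there is a summable weight $\omega$ such that $\norm{D\tilde u}_\omega$ is bounded and $p\mapsto B,L$ are Lipschitz for $|\cdot|_\omega$ on $\{|p|_\infty\le R\}$, uniformly in $(t,x)$. Then $\tilde u$ is the only classical solution.
\end{thm}

\begin{proof}
Let $u$ be a classical solution, and let $R$ bound $|\cD u|_\infty$ and $|\cD\tilde u|_\infty$. With $b=B(t,x,\cD u)$, the difference $w=u-\tilde u$ satisfies
\[
\cL w=L(\cD u)-L(\cD\tilde u)-D\tilde u\,\bigl(B(\cD u)-B(\cD\tilde u)\bigr).
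\]
Thus $|\cL w|_\omega\le K|\cD w|_\omega$, and Lemma~\ref{lem:energy} gives $w=0$.
\end{proof}

For existence, we keep the first $N$ equations of \eqref{NS2} and set the other coordinates equal to zero. We then convolve the data in $(x,p)$ with a smooth probability kernel supported in a centred cube of side $1/N$. In case \eqref{quad}, only $F$ and $G$ are mollified. The pointwise bounds assumed on the data and their derivatives are preserved, and each approximate datum converges uniformly on the sets $\mathcal K_\rho$, for bounded $p$.

We use the classical local theory for these finite systems. There is a solution $u_N$ on a maximal interval ending at $T$, smooth in $x$, whose space derivatives of positive order are bounded on compact subintervals. It can be continued as long as $Du_N$ stays bounded. This follows from the contraction principle in Duhamel's formula for the operator with drift $B_N(t,x,0)$.

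Write $b_N=B_N(t,x,\cD u_N)$, and let $\cL$ be the associated operator. Applied to any space derivative of $u_N$, it gives a function that is bounded on compact subintervals. By the maximum principle, a pointwise bound on derivatives that holds at time $t_0$ also holds shortly before $t_0$, with an arbitrarily small loss. This justifies the continuity arguments below.

\begin{prop}\label{prop:limit}
Suppose that the $u_N$ exist on $[0,T]$ and satisfy the following bounds, independently of $N$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\norm{Du_N}_\omega\le C$ for a summable weight $\omega$.
\item For each $i$, $\sqrt{T-t}\sum_{\max(j,k)\ge n}|A_N^{jk}D^2_{jk}u^i_N|\le\eps^i_n<\infty$, where $\eps^i_n\to0$ as $n\to\infty$.
\item For each $T'<T$ and each $i,k$, both $\norm{Db_N}$ and $|\cL D_ku^i_N|$ are bounded on $[0,T']\times\R^N$.
\end{enumerate}
Then a subsequence converges to a classical solution of \eqref{NS}. For $t<T$, the first and second space derivatives converge pointwise.
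\end{prop}

\begin{proof}
By (a) and \eqref{row}, we have $|\cD u_N|_\infty\le C$ and
\begin{equation}\label{tail}
\sum_{j\ge n}|D_ju^i_N|\le C_i\Bigl(\sum_{j\ge n}\omega^j\Bigr)^{1/2}.
\end{equation}
Together with (b), the equation gives $|\de_tu^i_N|\le C_{i,\rho}(T-t)^{-1/2}$ on $\mathcal K_\rho$. So, for fixed $i$, the $u^i_N$ are bounded and equicontinuous on $\mathcal K_\rho$. Along a diagonal subsequence they converge uniformly on each $\mathcal K_\rho$, to a function $u^i$.

Fix $T'<T$ and apply Lemma~\ref{lem:smooth} to $D_ku^i_N$ on intervals $[t,t+\eta]$ with $t\le T'$. By (c), $D^2_{jk}u^i_N(t,\cdot)$ is bounded, and its increments are at most $C(|x-y|/\eta+\sqrt\eta)$ for all small $\eta$. The constant $C$ is independent of $N$. The first and second derivatives of $u^i_N$ are therefore approximated by difference quotients, uniformly in $N$. Hence they converge to those of $u^i$, uniformly on $\mathcal K_\rho\cap\{t\le T'\}$.

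The tail bounds (b) and \eqref{tail} allow us to pass to the limit in the time-integrated equations, and they are inherited by $u$. The equations then show that $\de_tu^i$ is continuous for $t<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $R-1$ be the supremum over $i$ of the Lipschitz constant of $G^i$ in $x^i$, and let $g$ correspond to $R$. Let $S\ge g$ be any matrix with the properties in Lemma~\ref{lem:S}. Before approximating, compose $B$ and $L$ with the coordinatewise projection of $p$ onto $[-R,R]$. This makes them $g$-Lipschitz for all $p$.

Drop the index $N$, and define the matrices
\[
a_{ik}(t)=\norm{D_ku^i(t)}_\infty,\qquad m_{ik}(t)=\norm{DD_ku^i(t)}_\infty .
\]
Since $|D_k(\cD u)^j|\le m_{jk}$, the $k$-th derivatives of $b^j$ and of $L^j(t,x,\cD u)$ are bounded by $(g+gm)_{jk}$. Differentiation of the system gives
\[
\cL D_ku^i=\tr(D_kA\,D^2u^i)-\sum_jD_kb^jD_ju^i+D_k[L^i(t,x,\cD u)],
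\]
and hence
\begin{equation}\label{matrixineq}
|\cL D_ku^i|\le\bigl(mg+(a+\mathrm{Id})(g+gm)\bigr)_{ik}.
\end{equation}

Put $K_1=3\max\{1,\lambda^{-1/2}\}$ and take $T\le1$. Suppose that
\begin{equation}\label{boot1}
a(t)\le K_1S,\qquad\sqrt{T-t}\,m(t)\le K_1S
\end{equation}
on an interval $[t_0,T]$. This is true for $t_0$ near $T$, because the approximate data are smooth and $S$ has positive entries. From $g\le S$ and $S^2\le cS$ we obtain
\begin{equation}\label{source}
|\cL D_ku^i|\le\frac{K_2S_{ik}}{\sqrt{T-t}},\qquad\norm{Db}\le\frac{K_2\tnorm S}{\sqrt{T-t}},\qquad K_2=cK_1+(1+cK_1)^2 .
\end{equation}
If $T$ is small in terms of $\lambda$, $c$ and $\tnorm S$, the constant in \eqref{smooth1} satisfies $C_0\le\lambda^{-1/2}$. The maximum principle and \eqref{smooth1} then give
\[
a(t)\le(1+2K_2\sqrt T)S,\qquad\sqrt{T-t}\,m(t)\le\lambda^{-1/2}(1+\pi K_2\sqrt T)S .
\]
When $\pi K_2\sqrt T\le1$, this improves \eqref{boot1} by a factor $2/3$. Thus $u_N$ exists on $[0,T]$ and satisfies \eqref{boot1} there. Decreasing $T$ once more, we also have $|D_iu^i|\le R-1+2K_2\sqrt T\,\tnorm S\le R$.

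We now check the hypotheses of Proposition~\ref{prop:limit}. Lemma~\ref{lem:weights}(a), applied to $S$, gives (a), and \eqref{source} gives (c). If the rows of $A$ are bounded in $\ell^2$, then by symmetry
\begin{equation}\label{tail2}
\sum_{\max(j,k)\ge n}|A^{jk}D^2_{jk}u^i|\le2\sup_k|A^{k\cdot}|\sum_{k\ge n}|DD_ku^i|,
\end{equation}
which gives (b). In the other case of (H2), (b) follows from $|D^2_{jk}u^i|\le\sqrt{m_{ij}m_{ik}}$.

The limit satisfies \eqref{localbound} and $|\cD u|_\infty\le R$, so it solves the original system. Finally, given $R'$, let $g'$ be the corresponding Schur matrix and apply Lemma~\ref{lem:weights}(a) to $S+g'$. This verifies the hypothesis of Theorem~\ref{thm:unique}.
\end{proof}

\begin{rmk}\label{rmk:scaling}
Let $A=\lambda\,\mathrm{Id}$ and $H^i=\frac12|p^i|^2$, and let $G$ be $g$-Lipschitz. If $\lambda=\tnorm g=1$, the proof gives an absolute lower bound on $T^*$. The change $u\mapsto\lambda u(\lambda\mu^2t,\mu x)$ then gives
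\[
T^*\ge c_0\lambda/\tnorm g^2
\]
in general, with $c_0$ absolute. Applied to Theorem~\ref{thm:counter}, the same change shows that this bound is optimal up to the value of $c_0$.
\end{rmk}

\section{Long-time existence under monotonicity}

In this section \eqref{tau} holds, and $C$ denotes constants that depend only on $\lambda,\Lambda,\tau$. Put $\gamma(r)=e^{1-r/2\tau}$. By \eqref{tau},
\begin{equation}\label{gamma}
e^{-\kappa r}\le e^{-(\kappa-1/2\tau)r}\le\gamma(r),\qquad0\le r\le T .
\end{equation}
For a process $f$ on $[t,T]$ with values in a Euclidean space, let
\[
\sN(f)^2=\E\int_t^T|f_s|^2\,\di s,\qquad\sN_*(f)^2=\sN(f)^2+\E|f_T|^2 .
\]
The terminal value $f_T$ may be prescribed separately. In the next lemma, the processes are bounded and adapted, and $\cM$ denotes a continuous square-integrable martingale.

\begin{lem}\label{lem:bsde}
\textup{(a)} Let $\di\zeta=(\mathcal A\zeta-f)\di s+\di\cM$, where $\pair{\mathcal A\zeta}\zeta\ge(\kappa-1/2\tau)|\zeta|^2$. Then
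\[
\norm\zeta_\infty\le C(\norm{\zeta_T}_\infty+\norm f_\infty),\qquad\sN(\zeta)^2\le C\bigl(\E|\zeta_T|^2+\sN(f)^2\bigr).
\]

\textup{(b)} Let $h_t=\xi$ and $y_t$ be deterministic, and let
\[
\dot h=-y-\kappa h,\qquad\di y=(\kappa y-Qh-f)\di s+\di\cM,\qquad y_T=Q_Th_T+f_T .
\]
Suppose that $\norm Q\le\Lambda$, that $\pair{Qh}h\ge-\eps|h|^2$, and that the scalar quadratic variation of $\cM$ has density at least $2\lambda|Z|^2$. If $\eps$ is small in terms of $\lambda,\Lambda,\tau$, then
\begin{gather}
|y_t|+\sN_*(h)+\sN(Z)\le C\bigl(|\xi|+\sN_*(f)\bigr),\label{mon1}\\
\pair\xi{y_t}\ge-\eps\sN_*(h)^2-\sN_*(h)\sN_*(f).\label{mon2}
\end{gather}
\end{lem}

\begin{proof}
(a) It\^o's inequality for the convex function $|\zeta|$ and \eqref{gamma} give
\[
|\zeta_s|\le\E\Bigl[\gamma(T-s)|\zeta_T|+\int_s^T\gamma(r-s)|f_r|\,\di r\Bigm|\mathcal F_s\Bigr].
\]
Both bounds follow, the second by Jensen's inequality and Young's convolution inequality.

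(b) Solving for $h$ and using \eqref{gamma}, we find $\sN_*(h)\le C(|\xi|+\sN(y))$. It\^o's formula for $|y|^2$ then gives
\[
|y_t|^2+2\lambda\sN(Z)^2\le\E|y_T|^2+2\sN(y)\bigl(\Lambda\sN(h)+\sN(f)\bigr)\le C\bigl(|\xi|+\sN(y)+\sN_*(f)\bigr)^2 .
\]
In the differential of $\pair hy$ the terms containing $\kappa$ cancel, so
\[
\pair\xi{y_t}\ge\sN(y)^2-\eps\sN_*(h)^2-\sN_*(h)\sN_*(f).
\]
This contains \eqref{mon2}. For small $\eps$, these three estimates and Young's inequality give $\sN(y)\le C(|\xi|+\sN_*(f))$, and \eqref{mon1} follows.
\end{proof}

The main estimate concerns finite systems and uses no geometry. We write $Q^\circ$ for a matrix $Q$ with its diagonal replaced by zero. For $\Phi=F(t,\cdot)$ or $G$, let $Q^\Phi=(D^2_{ij}\Phi^i)_{i,j}$.

\begin{prop}\label{prop:main}
There is $\eps=\eps(\lambda,\Lambda,\tau)>0$ with the following property. Consider $N$ players, a continuous matrix $A(t)$ with $A\xi\cdot\xi\ge\lambda|\xi|^2$, and Hamiltonians \eqref{quad}. Let the costs be smooth in $x$, with bounded derivatives of every positive order, and suppose that $|D_k\Phi^i|+|DD_k\Phi^i|\le g_{ik}$. Let $\omega$ be any weight. Assume, for both $\sigma=\one$ and $\sigma=\omega$, that
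\[
\norm g_\sigma\le\Lambda,\qquad\pair{Q^\Phi h}h_\sigma\ge-\eps|h|_\sigma^2,
\]
and that either \textup{(D)} holds or
\begin{equation}\label{weak}
r_\sigma(g^\circ)\le\eps,\qquad\sup_k\sum_{i\ne k}g_{ik}^2\le\eps^2 .
\end{equation}
Then the solution exists on $[0,T]$, and $\norm{Du}_\sigma+\norm{D\cD u}_\sigma\le C$ for both weights.
\end{prop}

\begin{proof}
Set
\[
v=\cD u,\qquad M=Dv,\qquad q=(Du)^\circ,\qquad E^i=(qM)_{ii}=\sum_{j\ne i}D_ju^i\,D_iv^j .
\]
The vector $E$ is the closed-loop correction. With $b=v+\kappa x$, the system reads $\cL u^i=\frac12|v^i|^2+F^i$. Differentiating it, we obtain
\begin{equation}\label{Du}
\cL D_ku^i+\kappa D_ku^i+(qM)_{ik}=D_kF^i .
\end{equation}
Its diagonal and off-diagonal parts are
\begin{equation}\label{vq}
\cL v+\kappa v=\cD F-E,\qquad\cL q+\kappa q+(qM)^\circ=(DF)^\circ .
\end{equation}

Assume first \eqref{weak}. We will choose a small $\mu_0\le1$, and then $\eps$ much smaller than $\mu_0$. Suppose that on $[t_0,T]\times\R^N$, for both weights,
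\begin{equation}\label{boot2}
\pair{Mh}h_\sigma\ge-\frac{|h|^2_\sigma}{2\tau},\qquad
\mu:=\sup_{t,x,k}\Bigl(\sum_{j\ne k}M_{jk}^2\Bigr)^{1/2}\le\mu_0 .
\end{equation}
At time $T$ we have $M=Q^G$, so \eqref{boot2} holds for $t_0$ near $T$. We will improve both bounds by a factor two.

Fix $(t,x)$ with $t\ge t_0$, and $\xi\in\R^N$. Let
\[
\di X=-b(s,X)\di s+\sqrt{2A}\,\di W,\qquad\dot h=-(M(s,X)+\kappa)h,\qquad(X_t,h_t)=(x,\xi).
\]
By \eqref{boot2} and \eqref{gamma}, $|h_s|_\sigma\le\gamma(s-t)|\xi|_\sigma$. Write $D_h=\sum_kh^kD_k$. For a smooth function $\varphi$, the process $D_h\varphi(s,X_s)$ has drift $-D_h(\cL\varphi)$. Along $X$, define
\[
y=Mh,\qquad Z=D_hM,\qquad z=D_hq,\qquad\cE^i=D_hE^i=(zM+qZ)_{ii}.
\]
Since $D_lM_{jk}=D_kM_{jl}$, equations \eqref{vq} give
\begin{align}
\dot h&=-y-\kappa h,\qquad\di y=(\kappa y-Q^Fh+\cE)\di s+Z\sqrt{2A}\,\di W,\label{hy}\\
\di z&=\bigl(\kappa z+(zM)^\circ+(qZ)^\circ-D_h(DF)^\circ\bigr)\di s+\di\cM,\label{z}
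\end{align}
with $y_T=Q^Gh_T$ and $z_T=D_h(DG)^\circ$. We measure the matrices $Z$ and $z$ in the Euclidean norm $[Z]_\sigma^2=\sum_i\sigma^i|Z_{i\cdot}|^2$. Then
\begin{equation}\label{products}
[qZ]_\sigma\le\norm q_\sigma[Z]_\sigma,\qquad[D_h(D\Phi)^\circ]_\sigma\le\Lambda|h|_\sigma .
\end{equation}
For each $i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Ei}
\sigma^i|(qZ)_{ii}|^2\le r_\sigma(q)^2\sum_j\sigma^jZ_{ji}^2,\qquad|(zM)_{ii}|\le\mu|z_{i\cdot}|,
\end{equation}
where the second bound uses $z_{ii}=0$. Summing over $i$, we get the key inequality
\begin{equation}\label{key}
|\cE|_\sigma\le r_\sigma(q)[Z]_\sigma+\mu[z]_\sigma .
\end{equation}

\emph{Step 1: first derivatives.}
Let $\zeta$ be the $i$-th row of $q$, and set $\eta^j=\zeta^j/\sigma^j$. As $\zeta^i=0$,
\[
\pair{((qM)^\circ)_{i\cdot}}\zeta_{1/\sigma}=\pair{M\eta}\eta_\sigma\ge-|\zeta|^2_{1/\sigma}/2\tau .
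\]
Lemma~\ref{lem:bsde}(a), \eqref{vq} and \eqref{weak} therefore give $r_\sigma(q)\le C\eps$. In particular $|E^i|\le r_\one(q)\mu\le C\eps$, and the same lemma gives $|v^i|\le C$.

Next, $(qM)^\circ=qM-\diag E$. Computing the differential of $qh$, we find
\begin{equation}\label{qformula}
q(t,x)\xi=\E\Bigl[(DG)^\circ h_T+\int_t^T\bigl((DF)^\circ+\diag E\bigr)h\,\di s\Bigr].
\end{equation}
Hence $\norm q_\sigma\le C$, and so $\norm{Du}_\sigma\le C$.

We also need the columns of $q$. Take $\sigma=\one$ and $\xi=\mathsf e_k$, the $k$-th basis vector. Let $P$ be the projection that sets the $k$-th entry of a vector, or the $k$-th row of a matrix, to zero. Then $Ph_t=0$ and
\[
\tfrac{\di}{\di s}Ph=-(PMP+\kappa)Ph-h^kPM\mathsf e_k ,
\]
so $|Ph_s|\le C\mu(s-t)\gamma(s-t)$. By \eqref{weak}, $|(D\Phi)^\circ h|\le\eps|h|+\Lambda|Ph|$. Thus \eqref{qformula} yields
\begin{equation}\label{qcol}
|q\,\mathsf e_k|\le C(\eps+\mu).
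\end{equation}

\emph{Step 2: norm and monotonicity of $M$.}
Let $\xi$ be arbitrary and use either weight. Lemma~\ref{lem:bsde}(a) applies to each row of \eqref{z}, with the unweighted norm, because $z_{ii}=0$ and \eqref{boot2} holds for $\sigma=\one$. Multiply the squared estimates by $\sigma^i$, sum, and use \eqref{products}. This gives $\sN(z)\le C(\sN_*(h)+\sN(Z))$.

Now apply Lemma~\ref{lem:bsde}(b) to \eqref{hy}, with $f=-\cE$ and $f_T=0$. By \eqref{key} and \eqref{mon1},
\[
\sN(\cE)\le C(\eps+\mu)\bigl(\sN_*(h)+\sN(Z)\bigr)\le C\mu_0\bigl(|\xi|_\sigma+\sN(\cE)\bigr).
\]
For small $\mu_0$ we conclude that $\sN(\cE)\le C\mu_0|\xi|_\sigma$. Since $y_t=M(t,x)\xi$, estimates \eqref{mon1} and \eqref{mon2} become
\begin{equation}\label{step2}
|M\xi|_\sigma+\sN_*(h)+\sN(Z)\le C|\xi|_\sigma,\qquad\pair{M\xi}\xi_\sigma\ge-C\mu_0|\xi|^2_\sigma .
\end{equation}
If $\mu_0$ is small enough, this improves the first bound in \eqref{boot2} by a factor two.

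\emph{Step 3: columns of $M$.}
Return to $\sigma=\one$ and $\xi=\mathsf e_k$. The pair $(Ph,Py)$ satisfies the system in Lemma~\ref{lem:bsde}(b), with initial value zero, matrices $PQ^\Phi P$, and
\[
f=h^kPQ^F\mathsf e_k-P\cE,\qquad f_T=h^k_TPQ^G\mathsf e_k .
\]
Put $a=|Py_t|+\sN_*(Ph)+\sN(PZ)$. We have $|PQ^\Phi\mathsf e_k|\le\eps$ by \eqref{weak}. Hence \eqref{mon1}, \eqref{step2} and \eqref{Ei}, summed over $i\ne k$, give
\[
a\le C\bigl(\eps+\sN(P\cE)\bigr)\le C\bigl(\eps+\mu\,\sN(Pz)\bigr).
\]
To estimate $Pz$, split off the $k$-th entry of $h$ and the $k$-th row of $Z$. By \eqref{weak} and \eqref{qcol},
\[
[PD_h(D\Phi)^\circ]\le\eps|h|+\Lambda|Ph|,\qquad[qZ]\le C[PZ]+C(\eps+\mu)[Z].
\]
Lemma~\ref{lem:bsde}(a), applied to the rows $i\ne k$ of \eqref{z}, now gives $\sN(Pz)\le C(\eps+\mu+a)$. For small $\mu_0$ we can absorb the term $C\mu a$, and we obtain $a\le C(\eps+\mu^2)$.

Since $Py_t=PM(t,x)\mathsf e_k$, taking the supremum over $t,x,k$ gives $\mu\le C(\eps+\mu^2)$. So $\mu\le C\eps$ if $\mu_0$ is small. Finally, choose $\eps$ so that $C\eps\le\mu_0/2$.

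This closes the continuity argument. The bound on $Du$ allows us to continue the solution to $[0,T]$.

\emph{The directed case.}
Under (D), the iteration that constructs the local solution preserves the property that $u^i$ depends only on the $x^j$ with $i\preceq j$. Hence $q_{ij}M_{ji}=0$ for $j\ne i$, so $E=0$ and $\cE=0$. Lemma~\ref{lem:bsde}(b) gives directly $\norm M_\sigma\le C$ and $\pair{M\xi}\xi_\sigma\ge-C\eps|\xi|^2_\sigma$. For small $\eps$, the first bound in \eqref{boot2} follows. Then \eqref{vq} and \eqref{qformula} bound $v$ and $q$ as in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $2\eps\le2$ be admissible in Proposition~\ref{prop:main} for $(\lambda,\Lambda+1,\tau)$. Put $g_{ik}=\beta^{i-k}$ and take $\omega$ from Lemma~\ref{lem:weights}(b). That lemma and \eqref{row} give
\[
\norm g_\omega\le\Lambda+\eps,\qquad\pair{Q^\Phi h}h_\omega\ge-2\eps|h|^2_\omega,\qquad r_\omega(g^\circ)\le r_\one(g^\circ)+\eps .
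\]
The same holds for every translate of $\omega$. Hence Proposition~\ref{prop:main} applies to all the approximate systems, with each of these weights.

This gives hypothesis (a) of Proposition~\ref{prop:limit}, and \eqref{Du} gives (c). For (b), regard $Du^i_N$ as a function with values in $\R^N$, normed by $|\cdot|_{1/\omega}$. By \eqref{row} and \eqref{Du}, both $Du^i_N$ and $\cL Du^i_N$ are bounded in this norm, uniformly in $N$. Therefore \eqref{smooth1} yields
\[
\sum_k\frac{|DD_ku^i_N|^2}{\omega^k}\le\frac{C'}{T-t},
\]
with $C'$ independent of $N$. Now (b) follows from \eqref{tail2} and the Cauchy--Schwarz inequality.

We obtain a classical solution. Applying \eqref{row} with the weight $\omega^{\cdot-i}$ and passing to the limit gives \eqref{globalbound}. Uniqueness follows from Theorem~\ref{thm:unique}, because $B^i$ and $L^i$ depend on $p$ only through $p^i$.
\end{proof}

\begin{rmk}
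The confinement $\kappa$ can be moved into the costs. Adding $\frac\kappa2|x^i|^2$ and a suitable function of time to $u^i$ gives the system with $\kappa=0$ and costs $F^i+\frac{\kappa^2}2|x^i|^2$ and $G^i+\frac\kappa2|x^i|^2$. So the horizon-free part of Theorem~\ref{thm:global} is a result for strongly displacement monotone costs. Note also that Proposition~\ref{prop:main} with $\omega=\one$ applies to arbitrary finite networks, with a smallness condition that does not involve $N$.
\end{rmk}

\section{Nonexistence of classical solutions}

In this section $A$ is the identity and $H^i=\frac12|p^i|^2$. We build finite games that amplify a signal by arbitrarily large factors, and connect them by links whose strengths are summable. A signal can then reach one fixed player from infinity.

Let $\phi(r)=\sqrt{1+r^2}$. Fix a smooth, odd, nondecreasing function $\chi$ such that $\chi(r)\ge r$ on $[0,1]$ and $\chi=1$ on $[1,\infty)$. A \emph{cell} consists of one or two players, with state $z$ and terminal costs $\Gamma(z,s)$ that depend on a real \emph{signal} $s$. For the two parts of Theorem~\ref{thm:counter} we use, respectively,
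\begin{align*}
&\text{(i)}&&\Gamma^1=\phi(z^1-z^2)-\delta\chi(s)\chi(z^2),\qquad\Gamma^2=\phi(z^1-z^2);\\
&\text{(ii)}&&\Gamma^1=-\delta\chi(s)\chi(z^1).
\end{align*}
A cell emits the value $\Theta(z)=\vartheta\chi(z^1)$. The constants $\delta\in(0,1]$ and $\vartheta>0$ will be fixed shortly.

Given positive integers $n_0,n_1,\dots$, we define \emph{blocks} $\cG_l$, each with a set of input cells and a set of output cells. The block $\cG_0$ is one cell, which is both input and output. The block $\cG_{l+1}$ consists of $n_l$ copies of $\cG_l$, called \emph{receivers}, followed by $n_l$ further copies, called \emph{sources}. Let $m_l(x)$ be the average of $\Theta$ over all output cells of the sources. Every input cell of a receiver is given the signal
\[
s_l(x)=4^{1-l}\chi(m_l(x)).
\]
The inputs of $\cG_{l+1}$ are those of the sources, and its outputs are those of the receivers.

Giving a constant signal $s$ to all inputs of $\cG_l$ defines a finite game. Start its equilibrium diffusion at the origin, and let $f_l(s)$ be the expectation of $\Theta$ for the first cell at time $T$. This cell is an output, and all outputs have the same law, by permutation of the copies. The symmetry $(x,s)\mapsto(-x,-s)$ and uniqueness show that $f_l$ is odd. It is also constant for $s\ge1$. The next lemma shows that $f_l$ is well defined.

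\begin{lem}\label{lem:block}
For all sufficiently small $T$, independently of $\delta,\vartheta,l$ and the $n_j$, each block has a smooth solution $\bar u$ whose gradient is bounded uniformly in $s$. The values of a cell depend only on $s$, on its own state, and on the cells from which it receives a signal, directly or indirectly. Moreover $|\cD\bar u|_\infty\le V_0$ and $\norm{f_l''}_\infty\le C_l$, where $V_0$ is absolute and $C_l$ does not depend on the $n_j$.
\end{lem}

\begin{proof}
Regard $s$ as a variable without dynamics. Let
\[
[\varphi]_1=\sum_k\norm{D_k\varphi}_\infty,\qquad[\varphi]_2=\sum_{j,k}\norm{D^2_{jk}\varphi}_\infty,
\]
with sums over all variables, including $s$. Chains of signals in $\cG_l$ contain at most $2^l$ cells. We argue by induction on the length of the longest chain ending at a given cell.

Let $z$ be the state of this cell, and let $\xi$ collect $s$ and the upstream states. Assume that the upstream feedbacks $v^j$ depend only on $\xi$, and that $[v^j]_1+[v^j]_2\le C$. Let $P_{t,r}$ be the transition operator of $\xi$. Differentiating its Kolmogorov equation and summing the resulting maximum principle bounds, we find
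\begin{equation}\label{Pbound}
[P_{t,r}\varphi]_1\le C[\varphi]_1,\qquad[P_{t,r}\varphi]_2\le C([\varphi]_1+[\varphi]_2).
\end{equation}

The operator $P_{t,r}$ commutes with the heat semigroup in $z$. Put $\mathcal P_{t,r}=e^{(r-t)\Delta_z}P_{t,r}$. The equations for the cell are
\[
\bar u(t)=\mathcal P_{t,T}\Gamma+\int_t^T\mathcal P_{t,r}\,\mathcal Q(D_z\bar u(r))\,\di r,
\]
where $\mathcal Q$ is a fixed quadratic map. So $Y=D_z\bar u$ solves
\[
Y(t)=\mathcal P_{t,T}D_z\Gamma+\int_t^TD_z\mathcal P_{t,r}\,\mathcal Q(Y(r))\,\di r .
\]
The derivative $D_z$ falls on the heat kernel and costs a factor $C(r-t)^{-1/2}$. As $P_{t,r}$ contracts the supremum norm, the contraction principle gives a solution with $|Y|\le V_0$ for small $T$, whatever the upstream drifts are.

The seminorms $[D_z\Gamma]_1$ and $[D_z\Gamma]_2$ are bounded independently of the $n_j$, because each $m_j$ is an average. Also,
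\[
[\mathcal Q(Y)]_1\le C[Y]_1,\qquad[\mathcal Q(Y)]_2\le C([Y]_2+[Y]_1^2).
\]
By \eqref{Pbound} and the singular Gronwall lemma, we can bound first $[Y]_1$ and then $[Y]_2$. Higher derivatives are bounded in the same way. This completes the induction. Finally, \eqref{Pbound} for the diffusion of the whole block, applied to $\Theta$, bounds $f_l''$.
\end{proof}

\begin{lem}\label{lem:cell}
For small $T$, one can choose $\delta$ and $\vartheta$ so that $f_0(s)\ge2\min\{s,1\}$ for $s\ge0$.
\end{lem}

\begin{proof}
Regard $\varsigma=\delta\chi(s)$ as the parameter, and use the time to maturity $\theta=T-t$. Let $v=\cD\bar u$, and let $\psi$ solve
\[
\de_\theta\psi=\Delta\psi-v\cdot D\psi,\qquad\psi|_{\theta=0}=\chi(z^1).
\]
At $\varsigma=0$, put $w=\de_\varsigma\bar u$, $y=\cD w$ and $\psi_1=\de_\varsigma\psi$. Then
\[
\de_\theta w^i=\Delta w^i-v\cdot Dw^i-\sum_{j\ne i}y^jD_j\bar u^i,\qquad
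\de_\theta\psi_1=\Delta\psi_1-v\cdot D\psi_1-y\cdot D\psi,
\]
and $\psi_1=0$ at $\theta=0$.

In case (ii), $y=-\chi'(z^1)$ at $\theta=0$. So the value of $\psi_1$ at $\theta=T$, $z=0$ is $T\chi'(0)^2+O(T^2)$.

In case (i), at $\theta=0$ we have $w=(-\chi(z^2),0)$, $y=0$ and $v^2=-\phi'(z^1-z^2)$. It follows that, at $\theta=0$,
\[
\de_\theta y^1=-\phi''(z^1-z^2)\chi'(z^2),\qquad\de_\theta\psi_1=0,\qquad\de^2_\theta\psi_1=-\chi'(z^1)\,\de_\theta y^1 .
\]
So the same value is $\frac12T^2\chi'(0)^2+O(T^3)$.

In both cases, for small $T$, the value of $\psi$ at $\theta=T$, $z=0$ is an odd smooth function of $\varsigma$ with positive derivative at zero. Taking $\delta$ small and then $\vartheta$ large gives $f_0\ge2\chi$ on $[0,\infty)$.
\end{proof}

Fix $T$ small enough for both types of cell, and fix $\delta,\vartheta$ accordingly. Note that $\vartheta\ge2$. We add an \emph{observer} $o$, whose terminal cost is $\eta$ times the value $\Theta$ emitted by the first cell, with $0<\eta\le1$. No cost depends on $x^o$. For a block with constant signal, the observer's value is the conditional expectation of this cost. In particular $\bar u^o(0,0)=\eta f_l(s)$.

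\begin{lem}\label{lem:compare}
Consider a game that contains $\cG_l$ and the observer, in which the inputs of $\cG_l$ receive a signal $\mathfrak s(x)$. Let $u$ be a classical solution with $|\cD u|_\infty\le V$. Let $x$ vanish on $\cG_l$, and let $X^N$ be the diffusions of Lemma~\ref{lem:energy} with $b=\cD u$, started at $(0,x)$. Then, for every $s\in\R$,
\[
|u^o(0,x)-\eta f_l(s)|^2\le K_l(V)\limsup_{N\to\infty}\E|\mathfrak s(X^N_T)-s|^2 .
\]
The constant $K_l(V)$ is nondecreasing in $V$, and otherwise depends only on $l$ and $n_0,\dots,n_{l-1}$.
\end{lem}

\begin{proof}
Let $J$ consist of the observer and the players of $\cG_l$. Let $\bar u$ be the solution for the constant signal $s$, and put $w^i=u^i-\bar u^i$ for $i\in J$. Since $\bar u$ depends only on the variables in $J$,
\[
\cL w^i=\tfrac12|D_iw^i|^2-\sum_{j\in J\setminus\{i\}}D_j\bar u^i\,D_jw^j .
\]
Thus $|\cL w|\le K|\cD w|$, where $K$ depends only on $V$ and the block. Also $|w(T,x)|\le K'|\mathfrak s(x)-s|$, where $K'$ depends only on the block. Now apply \eqref{stab}.
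\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Choice of the sizes.}
We choose the $n_l$ successively so that
\begin{equation}\label{gain}
\inf_{s>0}\frac{f_l(s)}{\min\{4^ls,1\}}>1,\qquad n_l\ge l\,K_l(l).
\end{equation}
The first condition holds for $l=0$ by Lemma~\ref{lem:cell}. Suppose that it holds for $l$, and call the infimum $c_l$.

In $\cG_{l+1}$ with constant signal $s$, the sources evolve as independent copies of $\cG_l$. Hence $m_l(X_T)$ has mean $f_l(s)$ and variance at most $\vartheta^2/n_l$. Apply Lemma~\ref{lem:compare} to the first receiver. As $n_l\to\infty$, we get
\[
f_{l+1}\longrightarrow\hat f:=f_l\bigl(4^{1-l}\chi(f_l)\bigr)\quad\text{uniformly}.
\]
The bound on $f_{l+1}''$ in Lemma~\ref{lem:block} shows that the first derivatives also converge uniformly. Both functions vanish at zero, so $|f_{l+1}(s)-\hat f(s)|\le o(1)\min\{s,1\}$ for $s\ge0$. On the other hand,
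\[
\hat f(s)\ge c_l\min\{4\chi(f_l(s)),1\}\ge c_l\min\{4^{l+1}s,1\}.
\]
So every sufficiently large $n_l$ allows the induction to continue.

\emph{The infinite game.}
Place the observer at $0\in\N$. List the players of each block consecutively, starting from $1$, so that $\cG_l$ is the first receiver of $\cG_{l+1}$. In the union of the blocks, every cell receives exactly one signal. This defines the costs $G^i$ for $i\in\N$.

If $\cG_l$ has $p_l$ cells, then it has $2^{-l}p_l$ outputs, and $m_l$ is an average over $2^{-l-1}p_{l+1}$ cells. So if $G^i$ depends on $x^k$ through a signal of level $l$, then $|i-k|\le2p_{l+1}$ and
\[
|D_kG^i|+|DD_kG^i|\le C\,4^{-l}2^l/p_{l+1}.
\]
Therefore \eqref{beta} holds with
\[
\beta^k=C\one_{\{k=0\}}+C\eta'\one_{\{|k|=1\}}+C\sum_{l\ge0}\frac{2^{-l}}{p_{l+1}}\one_{\{|k|\le2p_{l+1}\}},
\]
where $\eta'=1$ in case (i) and $\eta'=\eta$ in case (ii). This sequence is nonincreasing in $|k|$, and its sum is bounded by a constant $\Lambda$ independent of $\eta$ and the $n_l$.

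In case (i), the signals do not appear in any $D_iG^i$. The matrix $Q^G$ is block diagonal, with a zero entry for the observer and blocks
\[
\phi''(z^1-z^2)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Hence (M) holds with $\eps=0$. In case (ii), the $G^i$ are bounded and depend only on the $x^j$ with $j\ge i$. Moreover $\sum_{k\ne0}(\beta^k)^2\le C\Lambda(\eta+1/n_0)$, which can be made as small as we wish.

\emph{Nonexistence.}
Suppose that $u$ is a classical solution, and let $V$ bound $|\cD u|_\infty$. For a standard Brownian motion $W$, choose $\rho$ so large that
\[
\E\bigl[\vartheta\chi(\rho-VT+\sqrt2W_T)\bigr]\ge3/2 .
\]
Let $x_l\in\ell^\infty$ equal $\rho$ at the first coordinate of each output cell of the sources of $\cG_{l+1}$, and zero elsewhere. Start $X^N$ at $x_l$, with $N$ large. At each of these coordinates,
\[
X^{N,j}_T\ge\rho-VT+\sqrt2W^j_T,
\]
where the $W^j$ are independent Brownian motions. There are at least $n_l$ such coordinates, and $\chi$ is nondecreasing. By Chebyshev's inequality, $m_l(X^N_T)<1$ has probability at most $4\vartheta^2/n_l$. Outside this event, $s_l(X^N_T)=4^{1-l}$. Lemma~\ref{lem:compare} and \eqref{gain} give
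\[
|u^o(0,x_l)-\eta f_l(4^{1-l})|^2\le CK_l(V)/n_l\longrightarrow0,\qquad f_l(4^{1-l})\ge1 .
\]
The same argument applies to $-x_l$, and $f_l$ is odd. Hence
\[
\liminf_{l\to\infty}u^o(0,x_l)\ge\eta,\qquad\limsup_{l\to\infty}u^o(0,-x_l)\le-\eta .
\]
But both $x_l$ and $-x_l$ tend to zero in the product topology of $[-\rho,\rho]^\N$. This contradicts the continuity of $u^o$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} {\sc M. Bramson and S. Kalikow}, {\em Nonuniqueness in $g$-functions}, Israel J. Math., 84 (1993), pp.~153--160.

\bibitem{CDLL} {\sc P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions}, {\em The master equation and the convergence problem in mean field games}, Ann. of Math. Stud., 201, Princeton University Press, 2019.

\bibitem{CD} {\sc R. Carmona and F. Delarue}, {\em Probabilistic theory of mean field games with applications I}, Springer, 2018.

\bibitem{CJR} {\sc M. Cirant, J. Jackson, and D. F. Redaelli}, {\em A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

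\bibitem{CR1} {\sc M. Cirant and D. F. Redaelli}, {\em Some remarks on linear-quadratic closed-loop games with many players}, Dyn. Games Appl., 15 (2025), pp.~558--591.

\bibitem{CR2} {\sc M. Cirant and D. F. Redaelli}, {\em A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity}, Comm. Pure Appl. Math., 79 (2026), pp.~3--88.

\bibitem{CR3} {\sc M. Cirant and D. F. Redaelli}, {\em On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157.

\bibitem{CZ} {\sc A. Cohen and A. Zitridis}, {\em Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity}, arXiv:2611.31906.

\bibitem{CT} {\sc J. M. Combes and L. Thomas}, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., 34 (1973), pp.~251--270.

\bibitem{Do} {\sc R. L. Dobrushin}, {\em The description of a random field by means of conditional probabilities and conditions of its regularity}, Theory Probab. Appl., 13 (1968), pp.~197--224.

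\bibitem{Dy} {\sc F. J. Dyson}, {\em Existence of a phase-transition in a one-dimensional Ising ferromagnet}, Comm. Math. Phys., 12 (1969), pp.~91--107.

\bibitem{GMMZ} {\sc W. Gangbo, A. R. M\'esz\'aros, C. Mou, and J. Zhang}, {\em Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab., 50 (2022), pp.~2178--2217.

\bibitem{He} {\sc D. Henry}, {\em Geometric theory of semilinear parabolic equations}, Lecture Notes in Math., 840, Springer, 1981.

\bibitem{HP} {\sc Y. Hu and S. Peng}, {\em Solution of forward-backward stochastic differential equations}, Probab. Theory Related Fields, 103 (1995), pp.~273--283.

\bibitem{NT} {\sc E. Neuman and S. Tuschmann}, {\em Stochastic games on large sparse graphs}, arXiv:2602.15557.

\bibitem{R} {\sc D. F. Redaelli}, {\em Short-time existence and uniqueness for some infinite-dimensional Nash systems}, arXiv:2411.18356.

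\bibitem{R2} {\sc D. F. Redaelli}, {\em Long-time and large-population limits of displacement monotone linear-quadratic Nash systems}, arXiv:2609.31091.

\end{thebibliography}

\end{document}
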